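\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

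\begin{document}
\title{The Ring of Double Grothendieck Polynomials for Isotropic Grassmannians and Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ring of finite linear combinations of the double Grothendieck
polynomials of Kirillov--Naruse, over the integers and for all partial flag
varieties of types B, C and D. For isotropic Grassmannians we give generators and
relations. In particular, the $GP$-functions span a polynomial ring. We also find
the exact rank at which any product of $K$-theoretic Schubert classes stabilizes.
\end{abstract}

\section{Introduction}
In \cite{HIMN}, Hudson, Ikeda, Matsumura and Naruse gave an algebraic model for the
stable equivariant connective $K$-theory of symplectic and odd orthogonal
Grassmannians. Their main theorem compares a ring of power series over $\QQ$ with a
ring of infinite sums of Schubert classes. The Schubert classes correspond to
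certain of the double Grothendieck polynomials $\calG_w(x;a|b)$ of Kirillov and
Naruse \cite{KN}. Here we remove the completions and the denominators, we include
type D and all partial flag varieties, and we determine the structure of the
resulting ring.

Fix a type $X\in\{B,C,D\}$, with Weyl group $W$ of infinite rank. Write
$\bar u=-u/(1+\beta u)$ and $\calR=\ZZ[\beta][b_1,\bar b_1,b_2,\bar b_2,\dots]$.
Let $\Gamma$ be the ring of symmetric series $f\in\ZZ[\beta][[x_1,x_2,\dots]]$ that
have \emph{bounded degree in $x_1$} and satisfy the cancellation property
\[
f(x_1,\bar x_1,x_3,\dots)=f(0,0,x_3,\dots).
\]
Put $\Gamma^B=\Gamma^D=\Gamma$ and
$\Gamma^C=\{f\in\Gamma \mid f(-2/\beta,x_1,x_2,\dots)=f(x_1,x_2,\dots)\}$.
Our model is
\begin{equation}\label{defA}
\calA=\left\{f\in\Gamma^X\otimes_{\ZZ[\beta]}\calR[a_1,a_2,\dots]\ \middle|\
\begin{array}{l}
f(a_j,x_1,x_2,\dots;a_1,\dots,\bar a_j,\dots)\\
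\text{is a polynomial in $a_j$ for every $j$}
\end{array}\right\}.
\end{equation}
For a set $J$ of simple reflections, let $\bbK_T(J)$ be the $\calR$-module of
\emph{finite} sums of stable Schubert classes $[\Omega_w]$ of the corresponding
partial flag varieties (Definition \ref{dfK}).

\medskip
\noindent{\bf Theorem} (Theorem \ref{thmA} below)
{\it Every element of $\calA$ is uniquely a finite $\calR$-linear combination of the
$\calG_w$, and all of these belong to $\calA$. For every $J$, the module $\bbK_T(J)$
is a ring, and there is an isomorphism of $\calR$-algebras
$\calA^{W_J}\cong\bbK_T(J)$ sending $\calG_w$ to $[\Omega_w]$.}
\medskip

The second result describes the ring $\calA^{(k)}$ attached to the Grassmannians of
isotropic $(n-k)$-planes. Let $(l_0,l_1,l_2,\dots)$ be the sequence
\begin{equation}\label{levels}
(1,2,2,\dots)\ \text{in type B},\quad (2,2,2,\dots)\ \text{in type C},\quad
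(1,1,2,2,\dots)\ \text{in type D}.
\end{equation}

\noindent{\bf Theorem} (Theorem \ref{thmB} below)
{\it The $\calR[\beta^{-1}]$-algebra $\calA^{(k)}[\beta^{-1}]$ is generated by
explicit elements $p^i_m$ (for $l_i=1$) and $q^i_{mn}=q^i_{nm}$ (for $l_i=2$), where
$0\le i\le k$ and $m,n\ge0$. The defining relations say that a product of two
generators is unchanged when they exchange a lower index.}
\medskip

Setting $\beta=-1$ gives a presentation in $K$-theory. For $k=0$ the theorem says
that, with $\beta$ inverted, the $GP$-functions of \cite{IN} span the polynomial
ring on the Taylor coefficients of
\[
\prod_{i\geq 1}\frac{z_i-u}{1-uz_i},\qquad z_i=1+\beta x_i,
\]
and that the $GQ$-functions span its even part. We also treat the connective theory
without inverting $\beta$. The $GP$-functions span a polynomial ring over
$\ZZ[\beta]$, with one generator in each odd degree (Theorem \ref{thmGP}). For every
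$k$ and every type, we present $\calA^{(k)}[\eta^{-1}]$ over $\calR$, where
$\eta\equiv1\bmod\beta$ is a line bundle class (Theorem \ref{thmChart}). The charts
$\beta\ne0$ and $\eta\ne0$ cover $\operatorname{Spec}\calA^{(k)}$.

The third result makes the finiteness of products exact. Let $\rho_j$ be the
coordinates of half the sum of the positive roots, with $\rho_{-j}=-\rho_j$. The
statistic $D_j(w)$ counts the entries of the one-line notation of $w$, read from
position $j$ on, that are not left-to-right maxima (see Definition \ref{dfD} for the
conventions at the middle).

\medskip
\noindent{\bf Theorem} (Theorem \ref{thmC} below)
{\it The expansion of $\calG_{w_1}\cdots\calG_{w_p}$ is supported on the Weyl group
$W_n$ of rank $n$ if and only if
\[
D_j(w_1)+\dots+D_j(w_p)\le\max(\rho_n-\rho_j,0)\quad\text{for all }j\ne0 .
\]
For two factors from $W_m$ and $W_n$ with $m\le n$, the best uniform bound on the
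rank is $n+2m-1$, $n+2m$ and $n+2m-2$ in types B, C and D respectively.}
\medskip

Let us compare these results with earlier work. The cohomological model is due to
Ikeda, Mihalcea and Naruse \cite{IMN}, and we use the localization method of
\cite{IMN,IN,HIMN}. For $k=0$, finiteness of products was conjectured in \cite{IN}.
It was proved by Clifford, Thomas and Yong \cite{CTY} for the $GP$-functions and by
Lewis and Marberg \cite{LM} for the $GQ$-functions; see \cite[\S2]{BIIY} for the
factorial versions. Marberg \cite{Mar} recently obtained transition equations for
the $\calG_w$, and deduced that their specializations at $a=b=0$ are finite positive
combinations of $GP$- or $GQ$-functions. In type A, finiteness of products of back
stable double Grothendieck polynomials was conjectured by Lam, Lee and Shimozono
\cite{LLS} and proved by Anderson \cite{And}. Hardt and Wallach \cite{HW} found the
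exact stability numbers in type A, and Theorem \ref{thmC} is the counterpart of
their formula, with a different proof. Buch \cite[\S9]{Buch} asked whether the type
A analogue of $\Gamma$ is a polynomial ring. Theorem \ref{thmChart} deforms the
rings of theta and eta polynomials of Buch, Kresch and Tamvakis \cite{BKT1,BKT2}.
To our knowledge the presentations and the stability numbers are new even for $k=0$,
and finiteness of products is new for $k>0$ and for flag varieties. We do not give a
combinatorial rule for the structure constants.

The plan is the following. Section \ref{sec2} fixes notation and introduces $D_j$.
Section \ref{sec3} finds a monomial basis of $\calA[\beta^{-1}]$ and deduces the
presentation. Section \ref{sec4} recalls the $\calG_w$ and their geometric meaning.
Section \ref{sec5} proves the basis theorem and the stability theorem. Section
\ref{sec6} gives the presentations over $\ZZ[\beta]$.

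\section{Preliminaries on combinatorics of types B, C and D}\label{sec2}
\subsection{Weyl groups and roots}
A signed permutation is a finitely supported permutation of $\ZZ\setminus\{0\}$
commuting with $j\mapsto\bar j=-j$. Let $\sigma_j=(j,\bar j)$, and let
$s_i=(i,i+1)(\bar i,\overline{i+1})$ for $i\ge1$. Put $s_0=\sigma_1$ in types B and
C, and $s_0=\sigma_1\sigma_2s_1$ in type D. The group $W$ is generated by
$s_0,s_1,\dots$, and $W_n$ consists of its elements fixing every $j>n$. Let $n_0=1$
in types B and C, and $n_0=2$ in type D. For $n\ge n_0$ we have
$W_n=\langle s_0,\dots,s_{n-1}\rangle$.

For $i\ge1$, we have $ws_i<w$ exactly when $w(i)>w(i+1)$. We have $ws_0<w$ exactly
when $w(1)<0$ (types B, C) or $w(1)+w(2)<0$ (type D). A set $J$ of simple reflections
generates a subgroup $W_J$, and $W^J=\{w\mid ws>w\text{ for all }s\in J\}$. The
Grassmannians of isotropic $(n-k)$-planes correspond to the parabolic subgroup
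$W_{(k)}$ generated by $W_k$ and the $s_i$ with $i>k$.

Let $\varepsilon_1,\varepsilon_2,\dots$ be orthonormal, and let
$\varepsilon_{\bar j}=-\varepsilon_j$. The simple roots are
$\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $i\ge1$, and
$\alpha_0=\varepsilon_1$, $2\varepsilon_1$, $\varepsilon_1+\varepsilon_2$ in types
B, C, D. For $j>0$ put $\rho_j=j-\frac12$, $j$, $j-1$ in the three types, and put
$\rho_{\bar j}=-\rho_j$. Then
\begin{equation}\label{rho}
\rho_{s_i(j)}=\rho_j-\langle\alpha_i,\varepsilon_j\rangle .
\end{equation}
We write $d_n(j)=\max(\rho_n-\rho_j,0)$.

\subsection{The statistics $D_j$}
For a sequence of distinct integers, let $\dd(\cdot)$ be the number of entries that
are smaller than some earlier entry. Clearly $\dd(p,Y)$ is weakly increasing in $p$,
and
\begin{equation}\label{drule}
\dd(p,q,Y)=\dd(q,Y)\ \text{ if }p<q,\qquad \dd(p,q,Y)=1+\dd(p,Y)\ \text{ if }p>q .
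\end{equation}

\begin{defn}\label{dfD}
For $w\in W$ and $i>0$, put $D_i(w)=\dd(w(i),w(i+1),\dots)$ and
\[
D_{\bar i}(w)=\dd\big(-w(i),\dots,-w(2),\ \mathbf m,\ w(2),w(3),\dots\big).
\]
Here $\mathbf m$ is $(-w(1),w(1))$ in type B and $(-w(1),0,w(1))$ in type C. In type
D it is the single entry $|w(1)|$ if $i\ge2$, and the single entry $-w(1)$ if $i=1$.
\end{defn}

A \emph{step} is one of the following triples $(i,j,j')$, in which $j'=s_i(j)$:
\begin{itemize}
\item[(a)] $(i,i+1,i)$ for $i\ge1$, and also $(0,2,\bar1)$ in type D;
\item[(b)] $(0,1,\bar1)$ in types B and C;
\item[(c)] $(i,\bar i,\overline{i+1})$ for $i\ge1$.
\end{itemize}
Its \emph{weight} is $c=\langle\alpha_i,\varepsilon_j\rangle$. This is $2$ for (b)
in type C, and $1$ otherwise. For $n\ge n_0$, every $j$ with $|j|\le n$ is reached
from $n$ by a chain of steps with $i<n$.

\begin{lem}\label{lemD}
{\rm(1)} For a step $(i,j,j')$ of weight $c$,
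\[
D_{j'}(w)=\begin{cases}D_j(w)&\text{if }ws_i>w,\\
c+\max\big(D_j(w),D_j(ws_i)\big)&\text{if }ws_i<w.\end{cases}
\]
{\rm(2)} If $w\in W_n$ and $n\ge n_0$, then $D_j(w)\le\min(d_n(j),2\rho_n)$ for all
$j$. If moreover $w(i)=-n$ with $i>0$, then $D_{\bar i}(w)=d_n(\bar i)$.
\end{lem}
\begin{proof}
(1) For steps (a) and (b), this follows at once from \eqref{drule} and the
monotonicity of $\dd(p,Y)$.

Consider a step (c), with $i\ge2$ if the type is D. Put $p=-w(i+1)$ and $q=-w(i)$.
The numbers $D_{j'}(w)$, $D_j(w)$ and $D_j(ws_i)$ are
\[
\dd(p,q,Z,-q,-p,Y),\qquad \dd(q,Z,-q,-p,Y),\qquad \dd(p,Z,-p,-q,Y),
\]
where $Z$ is empty or has an entry equal to $\max_{z\in Z}|z|$. If $p<q$, apply
\eqref{drule}. If $p>q$, then $D_{j'}(w)=1+E$ with $E=\dd(p,Z,-q,-p,Y)$. Both
$D_j(w)$ and $D_j(ws_i)$ are at most $E$. The second equals $E$ unless $-p$ exceeds
$p$ and all entries of $Z$. In that case $q<p<0$, and $p$ is less than $-q$ and less
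than every entry of $Z$. Then $D_j(w)=E$ by \eqref{drule}.

There remains the step $(1,\bar1,\bar2)$ in type D. Put $r=w(1)$, $s=w(2)$ and
$E=\dd(\max(|r|,|s|),Y)$, where $Y=(w(3),w(4),\dots)$. We find
\[
\begin{array}{c|c|c|c|c}
 & & D_{\bar2}(w)&D_{\bar1}(w)&D_{\bar1}(ws_1)\\ \hline
s>|r| & ws_1>w & E&E& \\
-r>|s| & ws_1>w & E+1&E+1& \\
r>|s| & ws_1<w & E+1&\le E&E\\
-s>|r| & ws_1<w & E+2&\le E+1&E+1
\end{array}
\]
as required.

(2) The entries $w(m)$ with $m>n$ are never counted. For $|j|\le n$ there are
$\rho_n-\rho_j+1$ other entries. The first is not counted, and if it equals $n$ then
all the rest are. Finally, $D_j(w)=0$ for $j>n$, and $D_j(w)=D_{\bar n}(w)$ for
$j<-n$.
\end{proof}

\section{Rings of bounded series}\label{sec3}
We describe $\Gamma$ and $\calA$ after inverting $\beta$, which we indicate by a
subscript $\beta$. In the coordinates
\[
z_i=1+\beta x_i,\qquad y_j=1+\beta a_j,
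\]
the bar operation becomes inversion.

\subsection{The ring $\Gamma$ and its generators}
\begin{defn}
Put $\displaystyle\phi(u)=\sum_{m\ge0}\phi_mu^m=\prod_{i\ge1}\frac{z_i-u}{1-uz_i}$
and $t=\phi_0=\prod_iz_i$.
\end{defn}
The factor $(z-u)/(1-uz)$ equals $1$ at $z=1$, and it is inverted by
$z\mapsto z^{-1}$. Its coefficient of $u^m$ is a polynomial in $z$ of degree $m+1$.
Hence $\phi_m\in\Gamma$.

\begin{prop}\label{propGamma}
The $\phi_m$ are algebraically independent, and
$\Gamma_\beta=\ZZ[\beta^{\pm1}][\phi_0,\phi_1,\dots]$. The subring $\Gamma^C_\beta$
is spanned by the monomials of even degree in the $\phi_m$.
\end{prop}
\begin{proof}
Let $V_d$ be the module of sequences $f=(f_n)_{n\geq 0}$ of symmetric polynomials
$f_n\in\ZZ[\beta^{\pm1}][z_1,\dots,z_n]$ that have degree at most $d$ in each
variable, are compatible under $z_n=1$, and have the cancellation property. Then
$\Gamma_\beta\subset\bigcup_dV_d$. Let $\kappa$ be the ring endomorphism of
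$\bigcup_dV_d$ given by $(\kappa f)_n=f_{n+1}(z_1,\dots,z_n,0)$. We have
$\kappa\phi(u)=-u\phi(u)$.

For a partition $\mu$ with at most $r$ parts, put
$\Delta_{r,\mu}=\det(\phi_{\mu_i-i+j})_{1\le i,j\le r}$, where $\phi_m=0$ for $m<0$.
Let $U_d$ be the span of the $\Delta_{r,\mu}$ with $r+\mu_1\le d$. In plethystic
notation, the Jacobi--Trudi formula gives
\[
\Delta_{r,\mu}=t^r\,s_\mu\Big[\sum z_i-\sum z_i^{-1}\Big]
=t^r\sum_{m\le\mu_1}z_1^m\,s_{\mu/(m)}\Big[\sum_{i>1} z_i-\sum z_i^{-1}\Big].
\]
This has degree at most $r+\mu_1$ in $z_1$, so $U_d\subset V_d$. The identities
$t\Delta_{r,\mu}=\Delta_{r+1,\mu}$ and
$\kappa\Delta_{r,\mu+(1^r)}=(-1)^r\Delta_{r,\mu}$ show that $tU_{d-1}\subset U_d$
and $U_{d-1}\subset\kappa U_d$.

We prove $U_d=V_d$ by induction, the case $d=0$ being clear. Let $f\in V_d$ with
$d\geq1$, and write $f_n=\sum f_{pq}z_1^pz_2^q$. The coefficient of $z_1^{-d}$ in
$f_n(z_1,z_1^{-1},z_3,\dots)$ is $f_{0d}$, so $f_{0d}=0$ by cancellation. Therefore
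$\kappa f\in V_{d-1}=U_{d-1}$. Choose $g\in U_d$ with $\kappa g=\kappa f$. Each
$f_n-g_n$ is divisible by $z_1\cdots z_n$, and the quotients form an element of
$V_{d-1}$. Thus $f-g\in tU_{d-1}\subset U_d$.

Suppose that $F(\phi_0,\dots,\phi_m)=0$ with $F\ne0$ and $m$ minimal. Since
$\Gamma_\beta$ is a domain, we may assume that $F$ is not divisible by its first
variable. Applying $\kappa$ gives the nontrivial relation
$F(0,-\phi_0,\dots,-\phi_{m-1})=0$, a contradiction.

Finally, $x=-2/\beta$ means $z=-1$, and adjoining this variable replaces $\phi(u)$
by $-\phi(u)$.
\end{proof}

The same cancellation property, for Laurent polynomials in finitely many variables,
is studied in \cite{IRS}. Determinantal bases of supersymmetric Laurent polynomials
appear in \cite{Ser}.

\subsection{A monomial basis of $\calA_\beta$}
Consider the domain
$\calL=\Gamma^X_\beta\otimes_{\ZZ[\beta]}\calR[y_1^{\pm1},y_2^{\pm1},\dots]$, and put
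$y_{\bar j}=y_j^{-1}$. All signed permutations act on $\calL$ by
$\calR_\beta$-algebra automorphisms. We have $w(y_j)=y_{w(j)}$, ordinary permutations
fix $\phi(u)$, and
\[
\sigma_j\phi(u)=\phi(u)\,\frac{y_j-u}{1-uy_j}.
\]
Thus $\sigma_j$ is the substitution in \eqref{defA}, and this action extends the
right action of \cite{KN,HIMN}. The ring $\calA_\beta$ consists of the $f\in\calL$
such that $f$ and $\sigma_jf$ are polynomials in $y_j$ for all $j>0$. Moreover
\begin{equation}\label{sat}
\calA=\calA_\beta\cap\big(\Gamma^X\otimes\calR[a]\big).
\end{equation}
Let $\calA^\circ$ be the subring of elements of $\calA$ that do not involve $b$.
Since $\calR$ is flat over $\ZZ[\beta]$, we have $\calA=\calA^\circ\otimes\calR$, and
likewise for the invariant ring $\calA^{(k)}=\calA^{W_{(k)}}$.

For $\gamma=\sum\gamma_j\varepsilon_j$, put $y^\gamma=\prod y_j^{\gamma_j}$ and
$a(\gamma)=(y^\gamma-1)/\beta$. The divided difference operators are
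$\psi_if=(s_if-f)/a(\alpha_i)$.

Fix $k\ge0$. Let $\calL_k\subset\calL$ consist of the elements not involving $y_j$
for $j>k$. Define
\[
\theta(u)=\sum_{m\ge0}\theta_mu^m=\frac{\phi(u)}{t\,\prod_{j=1}^k(1-uy_j)},
\qquad\text{so that }\theta_0=1 .
\]
For $1\le j\le k$, direct substitution gives
\begin{equation}\label{sigma}
\sigma_j\theta_m=\theta_m,\qquad\sigma_jt=ty_j .
\end{equation}
The $t\theta_m$ arise from the $\phi_m$ by a unitriangular linear substitution over
$\ZZ[y_1,\dots,y_k]$. By Proposition \ref{propGamma}, an $\calR_\beta$-basis of
$\calL_k$ is therefore given by the monomials
\begin{equation}\label{mono}
t^r\,y_1^{\nu_1}\cdots y_k^{\nu_k}\,\theta_{m_1}\cdots\theta_{m_r},\qquad
r\ge0,\quad\nu\in\ZZ^k,\quad0\le m_1\le\dots\le m_r,
\end{equation}
where $r$ is even in type C.

\begin{prop}\label{propToric}
The monomials \eqref{mono} with $0\le\nu_j\le r$ for all $j$ form a basis of
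$\calA_\beta\cap\calL_k$. The ring $\calA_\beta$ is stable under all signed
permutations and all $\psi_i$.
\end{prop}
\begin{proof}
Let $j\le k$. An element of $\calL_k$ is polynomial in $y_j$ exactly when its
monomials have $\nu_j\ge0$. By \eqref{sigma}, $\sigma_j$ replaces $\nu_j$ by
$r-\nu_j$. The conditions for $j>k$ hold automatically. This proves the first
assertion, and it shows that signed permutations of $1,\dots,k$ permute the basis.

Take $k\ge i+2$, and let $M$ be a basis monomial. Then $s_iM=y^{p\alpha_i}M$ for an
integer $p$. Indeed $p=\nu_i-\nu_{i+1}$ for $i\ge1$, while for $i=0$ we have
$p=r-2\nu_1$, $r/2-\nu_1$, $r-\nu_1-\nu_2$ in types B, C, D. So $\psi_iM$ is a linear
combination of the $y^{q\alpha_i}M$ with $q$ between $0$ and $p$. These are basis
monomials because the cube $[0,r]^k$ is convex.
\end{proof}

\subsection{Generators and relations for Grassmannians}
\begin{defn}
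For $0\le i\le k$, let $\eta_i$ be the sum of the distinct monomials in the
$W_k$-orbit of $t^{l_i}y_1\cdots y_i$, with $l_i$ as in \eqref{levels}. For
$m,n\ge0$, put
\[
p^i_m=\eta_i\theta_m\quad\text{if }l_i=1,\qquad\qquad
q^i_{mn}=\eta_i\theta_m\theta_n\quad\text{if }l_i=2 .
\]
\end{defn}

\begin{thm}\label{thmB}
The products
\begin{equation}\label{invbasis}
\eta_0^{e_0}\cdots\eta_k^{e_k}\,\theta_{m_1}\cdots\theta_{m_r},\qquad
e_i\geq0,\quad r=\sum_i l_ie_i,\quad0\le m_1\le\dots\le m_r,
\end{equation}
form an $\calR_\beta$-basis of $\calA^{(k)}_\beta$. This algebra is generated by the
$p^i_m$ and $q^i_{mn}=q^i_{nm}$, with defining relations
\[
p^i_mp^j_n=p^i_np^j_m,\qquad p^i_lq^j_{mn}=p^i_mq^j_{ln},\qquad
q^i_{mn}q^j_{m'n'}=q^i_{m'n}q^j_{mn'} .
\]
\end{thm}
\begin{proof}
The invariants of the $s_i$ with $i>k$ are the elements of $\calL_k$, and $W_k$ fixes
each $\theta_m$. By Proposition \ref{propToric}, it suffices to find the
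$W_k$-invariants in the $\ZZ$-span of the $t^ry^\nu$ with $\nu\in[0,r]^k$, for each
$r$ (even in type C). The orbit sums form a basis of these invariants.

The group $W_k$ acts on the vector $(r/2-\nu_j)_{j\le k}$ by its usual signed
permutations, so each orbit contains one dominant monomial. Put $\nu_j=0$ for $j>k$.
Let $e_i=\nu_i-\nu_{i+1}$ for $1\le i\le k$, and let $e_0=r-2\nu_1$, $r/2-\nu_1$,
$r-\nu_1-\nu_2$ in types B, C, D. Then
\[
t^ry^\nu=\prod_{i=0}^k(t^{l_i}y_1\cdots y_i)^{e_i},
\]
and this monomial is dominant with $\nu\in[0,r]^k$ exactly when all $e_i\ge0$. In
that case $\prod\eta_i^{e_i}$ is its orbit sum plus orbit sums that have the same $r$
and are lower in dominance order, as in \cite[Ch.~VI, \S3]{Bou}. Hence the
$\prod\eta_i^{e_i}$ with $\sum l_ie_i=r$ are a basis of the invariants. This proves
the first assertion.

Each product \eqref{invbasis} is a monomial in the generators, and conversely. Two
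monomials give the same basis element exactly when they have the same upper indices
and the same multiset of lower indices. They then differ by a permutation of the
lower indices. Each transposition is one of the listed relations or the symmetry of
$q^i_{mn}$.
\end{proof}

\begin{rem}
For $k=0$ in types B and D, we have $p^0_m=\phi_m$ and the relations are trivial. In
all other cases $\calA^{(k)}_\beta$ is not a polynomial ring, since it is not
factorial. Indeed the generators are pairwise non-associated irreducible elements by
\eqref{invbasis}, while $q^i_{00}q^i_{11}=(q^i_{01})^2$ or
$p^0_0p^1_1=p^0_1p^1_0$.
\end{rem}

\section{$K$-theoretic Schubert classes and localization}\label{sec4}
\subsection{The polynomials of Kirillov--Naruse}
Fix $n\ge n_0$. Let $u_0,\dots,u_{n-1}$ satisfy $u_i^2=\beta u_i$ and the braid
relations of $W_n$. The $\ZZ[\beta]$-algebra they generate has a basis $u_w$ indexed
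by $w\in W_n$. Put $h_i(x)=1+xu_i$, so that $h_i(x)^{-1}=h_i(\bar x)$, and put
$H_i(x)=h_{n-1}(x)\cdots h_i(x)$. Define
\[
F(x)=\begin{cases}
H_1(x)\,h_0(x)\,H_1(\bar x)^{-1}&\text{in type B},\\
H_1(x)\,h_0(x)^2\,H_1(\bar x)^{-1}&\text{in type C},\\
H_2(x)\,h_0(x)h_1(x)\,H_2(\bar x)^{-1}&\text{in type D}.
\end{cases}
\]
With $H(a)=H_1(a_1)\cdots H_{n-1}(a_{n-1})$, the \emph{double Grothendieck
polynomials} are defined by
\[
G=\sum_{w\in W_n}\calG_wu_w=H(\bar b)^{-1}\,F(x_1)F(x_2)\cdots\,H(a).
\]
They do not depend on $n$. We use three results of \cite[\S\S3--5]{KN}.
\begin{itemize}
\item[(K1)] The $F(x_i)$ commute with each other, and $F(x)F(\bar x)=1$.
\item[(K2)] $\psi_iG=Gu_i$ for $0\le i<n$.
\item[(K3)] For $w$ minimal in $wW_{(0)}$, the $\calG_w|_{b=0}$ are the functions
$GP_\lambda$ in types B and D, and $GQ_\lambda$ in type C. Here $\lambda$ runs over
the strict partitions.
\end{itemize}
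The element $F(x)$ is a polynomial in $x$, and $F(-2/\beta)=1$ in type C. So (K1)
gives
\begin{equation}\label{Gin}
\calG_w\in\Gamma^X\otimes\calR[a_1,\dots,a_{n-1}]\qquad(w\in W_n).
\end{equation}
Property (K2) says that $s_iG=G\,h_i(a(\alpha_i))$, that is,
\begin{equation}\label{siG}
s_i\calG_w=\begin{cases}\calG_w&\text{if }ws_i>w,\\
y^{\alpha_i}\calG_w+a(\alpha_i)\,\calG_{ws_i}&\text{if }ws_i<w.\end{cases}
\end{equation}

\subsection{Localization and stable Schubert classes}
Let $\Phi_{\id}:\calL\to\calR_\beta$ be the substitution $x=0$, $a_j=\bar b_j$. For
$v\in W$, put $\Phi_v=\Phi_{\id}\circ v$. The next lemma and its proof follow
\cite[\S5.1]{HIMN}.

\begin{lem}\label{lemInj}
If $f\in\calL$ and $\Phi_v(f)=0$ for all $v\in W$, then $f=0$.
\end{lem}
\begin{proof}
Suppose that $f$ involves only $a_1,\dots,a_k$ and $b_1,\dots,b_m$. Take
\[
v=(m+1,\dots,m+k,\,1,\dots,m,\,\overline{m+k+1},\dots,\overline{m+k+2N}).
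\]
Then $\Phi_v$ sets $x_i=0$ for $i>2N$, and it sends
$x_1,\dots,x_{2N},a_1,\dots,a_k,b_1,\dots,b_m$ to algebraically independent elements.
Since $N$ is arbitrary, $f=0$.
\end{proof}

Write $e^{\varepsilon_j}=1+\beta b_j$. For a reduced word $v=s_{i_1}\cdots s_{i_p}$,
let $\gamma_q=s_{i_1}\cdots s_{i_{q-1}}\alpha_{i_q}$. Since $\Phi_{\id}(G)=1$,
iterating (K2) gives
\begin{equation}\label{loc}
\Phi_v(G)=h_{i_1}\Big(\frac{e^{-\gamma_1}-1}\beta\Big)\cdots
h_{i_p}\Big(\frac{e^{-\gamma_p}-1}\beta\Big).
\end{equation}
Consequently
\begin{equation}\label{tri}
\Phi_v(\calG_w)\in\calR,\qquad\Phi_v(\calG_w)=0\ \text{ unless }w\le v,\qquad
\Phi_w(\calG_w)\notin\beta\calR .
\end{equation}
For the last property, note that $\Phi_w(\calG_w)$ reduces modulo $\beta$ to a
product of nonzero linear forms in $\calR/\beta\calR=\ZZ[b]$.

Let $G_n$ be the complex group $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, with maximal
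torus $T_n$ and opposite Borel subgroups $B$, $B_-$. Let $P\supset B$ be the
parabolic subgroup given by $J$, and let $\Omega_w=\overline{B_-wP/P}$ for
$w\in W_n\cap W^J$. By \cite{KK}, the classes $[\calO_{\Omega_w}]$ are a basis of
$K_{T_n}(G_n/P)$ over the representation ring of $T_n$, and restriction to the fixed
points $vP$ $(v\in W_n)$ is injective. The formula of Graham and Willems
\cite{GK,Wil} states that
\[
[\calO_{\Omega_w}]\big|_{vP}=\sum_I(-1)^{|I|-\ell(w)}\prod_{q\in I}(1-e^{-\gamma_q}),
\]
where $I$ runs over the subwords of $(i_1,\dots,i_p)$ with Demazure product $w$. We
homogenize by putting $[\Omega_w]=(-\beta)^{-\ell(w)}[\calO_{\Omega_w}]$, which is
the normalization of connective $K$-theory. Comparison with \eqref{loc} recovers the
identity of \cite[\S6]{KN}:
\begin{equation}\label{geom}
[\Omega_w]\big|_{vP}=\Phi_v(\calG_w).
\end{equation}

\begin{defn}\label{dfK}
The \emph{stable Schubert class} of $w\in W^J$ is the function
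$v\mapsto[\Omega_w]|_{vP}$ from $W$ to $\calR$, computed in any sufficiently large
rank. We let $\bbK_T(J)$ be the set of finite $\calR$-linear combinations of these
functions.
\end{defn}

\section{Degree bounds in algebra and geometry}\label{sec5}
We attach a degree function on $\calL$ to every nonzero integer. These functions
cut out the span of the $\calG_w$ with $w\in W_n$.

\subsection{Degrees of $\calG_w$}
For $j>0$, let $\deg_jf$ and $\ord_jf$ be the largest and the smallest exponent of
$y_j$ in $f\in\calL$. Put $\deg_{\bar j}f=\deg_j(\sigma_jf)$ and
$\ord_{\bar j}f=\ord_j(\sigma_jf)$. All these functions are additive on products.
For $l\ne j$, the automorphism $\sigma_l$ commutes with $\sigma_j$, fixes $y_j$, and
preserves the subring of elements free of $y_j$. It follows that, for every signed
permutation $w$ and every $j\ne0$,
\begin{equation}\label{equiv}
\deg_{w(j)}(wf)=\deg_jf,\qquad\ord_{w(j)}(wf)=\ord_jf .
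\end{equation}
We also have $\deg_jy^\gamma=\ord_jy^\gamma=\langle\gamma,\varepsilon_j\rangle$, and
\[
\calA_\beta=\{f\in\calL\mid\ord_jf\ge0\text{ for all }j\neq0\}.
\]

\begin{prop}\label{propDeg}
For all $w\in W$ and $j\ne0$, we have $\calG_w\in\calA$ and
\[
\deg_j\calG_w=\deg_j(\calG_w|_{b=0})=D_j(w).
\]
\end{prop}
\begin{proof}
Fix $n\ge2$. We treat all $w\in W_n$ and $|j|\le n$ by induction along steps. For
$j=n$, \eqref{Gin} gives $\deg_n\calG_w=\ord_n\calG_w=0=D_n(w)$. Let $(i,j,j')$ be a
step of weight $c$. By \eqref{equiv}, the degree and order of $\calG_w$ at $j'$ are
those of $s_i\calG_w$ at $j$. The elements $y^{\alpha_i}$ and $a(\alpha_i)$ have
degree $c$ and nonnegative order at $j$. So \eqref{siG} and Lemma \ref{lemD}(1) give
$\ord_{j'}\calG_w\ge0$ and $\deg_{j'}\calG_w\le D_{j'}(w)$. As $n$ is arbitrary,
$\calG_w\in\calA$ by \eqref{sat} and \eqref{Gin}.

For the lower bound, define $\ev_j:\calL\to\ZZ[\xi^{\pm1}]$ for $j>0$ by
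\[
\beta=1,\quad b=0,\quad x=(1^{n^2},0,0,\dots),\quad y_j=\xi,\quad
y_l=1\ \ (0<l\ne j),
\]
and put $\ev_{\bar j}=\ev_j\circ\sigma_j$. We have $\ev_j\circ\sigma_l=\ev_j$ for
$l\ne|j|$, and hence $\ev_{w(j)}\circ w=\ev_j$. We claim that $\ev_j\calG_w$ has
degree $D_j(w)$ and positive leading coefficient. For $j=n$ it is the coefficient of
$u_w$ in $F(1)^{n^2}$ at $\beta=1$. This is positive, because $\ell(w)\le n^2$ and
$F(1)$ has nonnegative coefficients, positive on $1$ and on each $u_i$. Along a
step, \eqref{siG} gives $\ev_{j'}\calG_w=\ev_j\calG_w$ if $ws_i>w$, and otherwise
\[
\ev_{j'}\calG_w=\xi^c\ev_j\calG_w+(\xi^c-1)\ev_j\calG_{ws_i}.
\]
The leading terms cannot cancel, so the claim follows from Lemma \ref{lemD}(1).
Finally, $\deg_\xi\ev_jf\le\deg_j(f|_{b=0})\le\deg_jf$.
\end{proof}

\subsection{The $\calG_w$ form a basis}
\begin{prop}\label{propBox}
For $n\ge n_0$, the $\calG_w$ with $w\in W_n$ form an $\calR$-basis of
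\[
\calA_{\le n}=\{f\in\calA\mid\deg_jf\le d_n(j)\text{ for all }j\ne0\}.
\]
\end{prop}
\begin{proof}
They lie in $\calA_{\le n}$ by Proposition \ref{propDeg} and Lemma \ref{lemD}(2).
They are linearly independent by \eqref{tri}. Let $V=(\calA_{\le n})_\beta$.

First we show that $V$ is stable under every $\psi_i$. An element $f\in V$ does not
involve $y_j$ for $j\ge n$, so $\psi_if=0$ for $i\ge n$. Let $i<n$. Then
$\psi_if\in\calA_\beta$ by Proposition \ref{propToric}. Fix $j$ and put
$c=\langle\alpha_i,\varepsilon_j\rangle$. If $c=0$, then $s_i(j)=j$. If $c\ne0$,
then $|j|,|s_i(j)|\le n$. In both cases \eqref{rho} gives $d_n(s_i(j))=d_n(j)+c$.
Since $\deg_ja(\alpha_i)=\max(c,0)$, we obtain from \eqref{equiv}
\[
\deg_j\psi_if\le\max\big(d_n(j),d_n(j)+c\big)-\max(c,0)=d_n(j).
\]

Next, let $\calN$ be the set of $g\in V$ with $\Phi_v(g)=0$ for all $v\in W_n$. We
claim that $\calN=0$. The identity
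\[
\Phi_{vs_i}(g)=\Phi_v(g)+\Phi_v(a(\alpha_i))\,\Phi_v(\psi_ig),\qquad\text{where }
\Phi_v(a(\alpha_i))\ne0,
\]
shows that $\calN$ is stable under $\psi_i$ for $i<n$. It is killed by the other
$\psi_i$. The same identity then shows, by induction on $\ell(v)$, that
$\Phi_v(\calN)=0$ for every $v\in W$. Lemma \ref{lemInj} proves the claim.

For each $w\in W_n$ choose a reduced word $s_{i_1}\cdots s_{i_p}$, and put
$\psi_w=\psi_{i_1}\cdots\psi_{i_p}$. By (K2) we have $\psi_wG=Gu_w$, so
$\Phi_{\id}(\psi_w\calG_v)=\delta_{vw}$. Given $f\in\calA_{\le n}$, put
\[
c_w=\Phi_{\id}(\psi_wf)\in\calR_\beta,\qquad g=f-\sum_{w\in W_n}c_w\calG_w\in V .
\]
Then $\Phi_{\id}(\psi_wg)=0$ for all $w\in W_n$. Expanding the product gives
$\psi_w=\sum_{v\le w}r_v\,v$. Here the $r_v$ are rational functions of $y$ whose
denominators are products of factors $a(\gamma)$ for roots $\gamma$, and
$r_w=\prod_qa(\gamma_q)^{-1}$. Since $\Phi_{\id}(a(\gamma))\ne0$, induction on
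$\ell(w)$ gives $\Phi_w(g)=0$. Thus $g\in\calN$, and $f=\sum c_w\calG_w$.

It remains to see that $c_w\in\calR$. Let $m\ge0$ be minimal with all
$\beta^mc_w\in\calR$, and suppose that $m>0$. Choose $v$ of minimal length with
$\beta^mc_v\notin\beta\calR$. By \eqref{tri},
\[
\beta^m\Phi_v(f)\equiv\beta^mc_v\,\Phi_v(\calG_v)\not\equiv0\pmod{\beta\calR}.
\]
This is impossible, because $f\in\Gamma\otimes\calR[a]$ implies
$\Phi_v(f)\in\calR$.
\end{proof}

\begin{thm}\label{thmA}
For every set $J$ of simple reflections, the $\calG_w$ with $w\in W^J$ form an
$\calR$-basis of $\calA^{W_J}$. The map $f\mapsto(\Phi_v(f))_{v\in W}$ is an
isomorphism of $\calR$-algebras
\[
\calA^{W_J}\cong\bbK_T(J)
\]
which sends $\calG_w$ to $[\Omega_w]$.
\end{thm}
\begin{proof}
Let $f\in\calA\cap\calL_k$ be nonzero. For $j>k$, we have $\deg_jf=0$, and
$\deg_{\bar j}f$ is independent of $j$. Hence $f\in\calA_{\le n}$ for large $n$, and
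Proposition \ref{propBox} settles the case $J=\emptyset$. If $f=\sum c_w\calG_w$,
then by (K2)
\[
\psi_if=\sum_{w:\ ws_i<w}c_w(\calG_{ws_i}+\beta\calG_w).
\]
So $s_if=f$ exactly when $c_w=0$ for all $w$ with $ws_i<w$. This gives the basis for
every $J$. The isomorphism follows from \eqref{geom} and Lemma \ref{lemInj}.
\end{proof}

Setting $b=0$ shows that the $\calG_w|_{b=0}$ form a $\ZZ[\beta]$-basis of
$\calA^\circ$. Since $\calA^{(0)}=\Gamma^X\otimes\calR$, it also follows from (K3)
that
\begin{equation}\label{GPbasis}
\Gamma=\bigoplus_\lambda\ZZ[\beta]\,GP_\lambda,\qquad
\Gamma^C=\bigoplus_\lambda\ZZ[\beta]\,GQ_\lambda .
\end{equation}

\begin{rem}
Restrict the functions to $W_n$, and put $b_i=0$ for $i>n$ and $\beta=-1$. This maps
$\calA^{W_J}$ onto $K_{T_n}(G_n/P)$ and kills the $\calG_w$ with $w\notin W_n$.
Keeping $\beta$, extending scalars and passing to the limit in $n$ recovers the ring
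of infinite sums of \cite{HIMN} as a completion of $\calA^{(k)}$.

The surjectivity in the main theorem of \cite{HIMN} should itself be read with a
completion in $b$. An element of their algebraic model involves only
$b_1,\dots,b_M$ for some $M$. For $k=0$, its restriction to the fixed point of the
partition $(m)$ then involves only the $b_i$ with $i\le\max(m,M)$. But their target
contains $\sum_{m\geq1}\beta^{m+1}b_{2m}[\Omega_{(m)}]$, whose restriction to that
point involves $b_{2m}$.
\end{rem}

\subsection{Stability of products}
\begin{thm}\label{thmC}
Let $w_1,\dots,w_p\in W$ and $N\ge n_0$. The expansion of
$\calG_{w_1}\cdots\calG_{w_p}$ involves only elements of $W_N$ if and only if
\[
D_j(w_1)+\dots+D_j(w_p)\le\max(\rho_N-\rho_j,0)\quad\text{for all }j\ne0 .
\]
The same criterion holds for $b=0$. If $n_0\le m\le n$, the least $N$ that works for
all pairs $w_1\in W_m$, $w_2\in W_n$ is $N=n+2\rho_m$.
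\end{thm}
\begin{proof}
By Proposition \ref{propDeg}, the left side is $\deg_j$ of the product, both for
general $b$ and for $b=0$. Now apply Proposition \ref{propBox}. For $b=0$, apply it
to an element of $\calA^\circ$ and then specialize the resulting expansion.

Let $N=n+2\rho_m$, so that $\rho_N=\rho_n+2\rho_m$. For $j>n$ both statistics vanish.
For $j\le n$, Lemma \ref{lemD}(2) gives
$D_j(w_1)+D_j(w_2)\le2\rho_m+\rho_n-\rho_j=d_N(j)$. Equality holds at $j=\bar m$
when $w_1(m)=-m$ and $w_2(m)=-n$.
\end{proof}

\begin{example}
In type C we have $D_{\bar1}(s_0)=2$, so $\calG_{s_0}^2$ requires rank $3$. Indeed
$\beta GQ_3$ occurs in $GQ_1^2$. In cohomology $Q_1^2=2Q_2$, and rank $2$ suffices.
In type A, by contrast, the two stability numbers always agree \cite{HW}.
\end{example}

\section{Presentations in connective $K$-theory}\label{sec6}
We now keep $\beta$ uninverted. We use the grading $\deg x_i=\deg a_j=1$,
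$\deg\beta=-1$. Let $\calS=\ZZ[\beta][[x,a_1,\dots,a_k]]$ and
$\calB=\calA^{(k)}\cap\calA^\circ$. Then $\calA^{(k)}=\calB\otimes\calR$, and
$\calB=\calB_\beta\cap\calS$ by \eqref{sat} and the definition of $\Gamma$.

\begin{lem}\label{lemSat}
Let $\calP$ be a Noetherian $\ZZ[\beta]$-algebra such that $\calP_\beta$ is a domain.
Let $\pi:\calP\to\calS$ be a $\ZZ[\beta]$-algebra map that is injective modulo
$\beta$. Then $\pi$ is injective, and $\pi(\calP)_\beta\cap\calS=\pi(\calP)$.
\end{lem}
\begin{proof}
If $\pi(g)=\beta f$, then $g=\beta g'$ and $\pi(g')=f$. This proves the second
assertion, and it shows that the kernel $I$ satisfies $I=\beta I$. By Nakayama's
lemma, $I$ is killed by an element $1+\beta g$. This element is nonzero in
$\calP_\beta$, since its image in $\calS$ is nonzero. Hence $I_\beta=0$, and
$I=\beta^NI=0$ for large $N$.
\end{proof}

\subsection{The $GP$-functions span a polynomial ring}
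\begin{thm}\label{thmGP}
We have $\Gamma=\ZZ[\beta][g_0,g_1,g_2,\dots]$, where the $g_m$ are algebraically
independent and $g_m$ is homogeneous of degree $2m+1$.
\end{thm}
\begin{proof}
By \eqref{GPbasis}, the ring $\Gamma/\beta\Gamma$ is the $\ZZ$-span of the Schur
$P$-functions. This is the polynomial ring $\ZZ[P_1,P_3,P_5,\dots]$. Indeed, it is
generated by the $P_m$, the odd ones are algebraically independent, and the even
ones are eliminated by
$P_m^2+2\sum_{0<i<m}(-1)^iP_{m+i}P_{m-i}+(-1)^mP_{2m}=0$ (see
\cite[III.8]{Mac}). We construct homogeneous $g_m\in\Gamma$ with
\[
\beta^{2m+1}g_m\in\phi_m+\ZZ[\phi_0,\dots,\phi_{m-1}],\qquad
g_m|_{\beta=0}\in P_{2m+1}+\ZZ[P_1,P_3,\dots,P_{2m-1}].
\]
The theorem then follows from Proposition \ref{propGamma} and Lemma \ref{lemSat},
applied to finitely many $g_m$ at a time.

Take $g_0=(t-1)/\beta$. Let $m\ge1$, and suppose that $g_0,\dots,g_{m-1}$ have been
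found. Start from $f_0=\phi_m$, which has degree $0$. If $f_d\in\Gamma$ is
homogeneous of degree $d\le2m$, then it is congruent modulo $\beta$ to a homogeneous
integer polynomial $E_d$ in $g_0,\dots,g_{m-1}$. Put $f_{d+1}=(f_d-E_d)/\beta$, and
finally $g_m=f_{2m+1}$. Then $\beta^{2m+1}g_m=\phi_m-\sum_d\beta^dE_d$, which has
the first required property.

Write a symmetric series $f$ in terms of the power sums $p_n$. Let $\partial f$ be
its linear part, with $p_n$ replaced by $s^n$. This is a derivation at the point
$x=0$, where $\phi(u)=1$. So $\partial\phi(u)=\partial\log\phi(u)$. With
$z=1+\beta s$ this reads
\[
\partial\phi_0=\log z,\qquad\partial\phi_n=(z^n-z^{-n})/n\quad(n\ge1).
\]
Let $L=\partial(\beta^{2m+1}g_m)$. The formulas show that $z^{m+1}\,dL/dz$ is a monic
polynomial in $z$ of degree $2m$. Every monomial of $g_m$ has degree at least $2m+1$
in $x$, so $L$ vanishes to order $2m+1$ at $z=1$. Hence
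$z^{m+1}\,dL/dz=(z-1)^{2m}$. It follows that
\[
\partial(g_m|_{\beta=0})=\frac{s^{2m+1}}{2m+1}=\partial P_{2m+1}.
\]
Since $\partial$ kills products of two elements of positive degree, the second
property holds.
\end{proof}

For example, one may take $g_0=GP_1$ and $g_1=(\phi_1-\phi_0^2+1)/\beta^3$.

\subsection{The second chart}
Put $\eta=t^2y_1\cdots y_k$. Then $\eta\in1+\beta\calB$, so the open sets
$\beta\ne0$ and $\eta\ne0$ cover $\operatorname{Spec}\calA^{(k)}$, and
$\calA^{(k)}=\calA^{(k)}[\beta^{-1}]\cap\calA^{(k)}[\eta^{-1}]$. The first chart is
given by Theorem \ref{thmB}, and we now describe the second. For $k=0$ the rings of
types B and D coincide, so in type D we assume $k\ge1$. Let $k'=k$ in types B and C,
and $k'=k-1$ in type D.

From now on $v$ is an indeterminate. Put $v'=\beta-v$ and $\omega=-vv'$. The
polynomials $N_{2n}=\omega^n$ and $N_{2n+1}=v\omega^n$ form a basis of
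$\ZZ[\beta][v]$, and those of index at least $m$ span the ideal $(N_m)$. We expand in
this basis the series
\begin{equation}\label{Theta}
\Theta(v)=\prod_{i\geq1}\frac{1+vx_i}{1+v\bar x_i}\prod_{j=1}^k(1+va_j)
=t\prod_{j=1}^k(1+va_j)\prod_{i\geq1}\frac{1+vx_i}{1+v'x_i}.
\end{equation}
Up to a shift of $v$ and a scalar factor, it is the generating function of the
special classes in \cite{HIMN}. The coefficient of each monomial in $x,a$ lies in
$\ZZ[\beta][v]$. We have $\Theta(0)=1$, $\Theta(\beta)=\eta$, and
\begin{equation}\label{norm}
\Theta(v)\Theta(v')=t^2\prod_{j=1}^k(y_j-\omega a_j^2),\qquad
\Theta(v)=\Big(1-\frac v\beta\Big)^k\,\theta\Big(\frac v{v-\beta}\Big)^{-1}.
\end{equation}

In type C, define $c_m\in\calS$ by $\Theta=\sum_{m\ge0}c_mN_m$. In types B and D,
\eqref{Theta} shows that $\Theta-t\prod_j(1+va_j)$ is divisible by $v-v'$. Expand the
quotient in the $N_m$, and absorb its terms with $m<k'$ into the polynomial part.
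This defines $c_m,\tau_m\in\calS$ with
\[
\Theta=C+(v-v')U,\qquad C=\sum_{m=0}^kc_mN_m,\qquad U=\sum_{m\ge k'}\tau_{m+1}N_m .
\]
In type D we have $c_k=ta_1\cdots a_k$.

\begin{thm}\label{thmChart}
In type C, we have $\eta=1+\beta c_1$ and
\[
\calA^{(k)}[\eta^{-1}]\cong\calR[c_1,c_2,\dots][\eta^{-1}]\big/(R_n\mid n>k).
\]
Here $\sum_n R_n\omega^n=A^2+\beta AB-\omega B^2$, where
$A=1+\sum_{n\ge1}c_{2n}\omega^n$ and $B=\sum_{n\ge0}c_{2n+1}\omega^n$.

In types B and D, the elements
\begin{equation}\label{gens}
c_1,\dots,c_k,\qquad\tau_m\ \ (k'<m\le2k'+1),\qquad\tau_{2n+1}\ \ (n>k')
\end{equation}
generate a polynomial ring over $\calR$. This ring contains $\eta$, and its
localization at $\eta$ is $\calA^{(k)}[\eta^{-1}]$.
\end{thm}
\begin{proof}
It suffices to prove the statements for $\calB$ over $\ZZ[\beta]$. By Theorem
\ref{thmB}, the ring $\calQ=\calB[\beta^{-1},\eta^{-1}]$ is generated over
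$\ZZ[\beta^{\pm1}]$ by $\eta^{-1}$, the $\eta_i$ and the $\theta_m$.

\emph{Step 1: the $c_m$ and $\tau_m$ lie in $\calQ$, and they generate it together
with $\beta^{\pm1}$ and $\eta^{-1}$.}
Let $\calQ'$ be the $\ZZ[\beta^{\pm1}]$-algebra generated by the coefficients of
$\Theta$ in the basis $N_m$. The polynomials $v$ and $v'$ are comaximal once $\beta$
is inverted. By the Chinese remainder theorem, $\calQ'$ is generated by the Taylor
coefficients at $v=0$ of $\Theta(v)$ and $\Theta(v')$. Since $\Theta(0)=1$, we may
use $\Theta(v)$ and $\Theta(v)\Theta(v')$ instead. With $s=-\omega/\beta^2$, we have
\[
\Theta(v)\Theta(v')=t^2\prod_{j=1}^k\big((1-2s)y_j+s(1+y_j^2)\big)
=\sum_{i=0}^k(1-2s)^is^{k-i}\,o_i ,
\]
where $o_i$ is the orbit sum of $t^2y_1\cdots y_i$ under all signed permutations of
$1,\dots,k$. Together with \eqref{norm}, this shows that $\calQ'$ is generated by
the $o_i$ and the $\theta_m$. All $o_i$ lie in $\calQ$, and $o_i=\eta_i$ when
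$l_i=2$. This finishes type C.

In the other types, put $v=\beta/2$ and note that $2^mN_m(\beta/2)=\pm\beta^m$. We
obtain
\[
\sum_{m=0}^k\pm2^{k-m}\beta^mc_m=t\prod_{j=1}^k(1+y_j).
\]
The right side is $\eta_0$ in type B and $\eta_0+\eta_1$ in type D. In type D we also
have $(-\beta)^kc_k=\eta_0-\eta_1$. So in both types one of the $\eta_i$ with $l_i=1$
equals $\sum_{m\le k'}\pm2^{k'-m}\beta^mc_m$. Thus the $c_m$ and $\tau_m$ generate an
algebra that contains $\calQ'$ and all the $\eta_i$. Conversely,
$C\equiv\Theta\bmod N_{k'}$ gives $c_m\in\calQ'$ for $m<k'$. The formulas just found
then give $c_{k'},c_k\in\calQ$. Finally $(v-v')^2=\beta^2+4\omega$ is invertible
modulo every power of $\omega$, so the $\tau_m$ lie in $\calQ$.

Since $\calB=\calB_\beta\cap\calS$, the $c_m$ and $\tau_m$ in fact lie in
$\calB[\eta^{-1}]$.

\emph{Step 2: relations.}
In type C we have $\Theta=A+vB$ and $\Theta(v)\Theta(v')=A^2+\beta AB-\omega B^2$.
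So \eqref{norm} gives $R_n=0$ for $n>k$. For $n\ge k$, let
\[
\calP_n=\ZZ[\beta][c_1,\dots,c_{2n+1}]/(R_{k+1},\dots,R_n),
\]
with the $c_m$ regarded as indeterminates. Since $R_n-\beta c_{2n+1}$ involves only
$c_1,\dots,c_{2n}$, the ring $(\calP_n)_\beta$ is a polynomial ring.

In types B and D, write $C=A+vB$ and $U=\mathsf A+v\mathsf B$, where
$A,B,\mathsf A,\mathsf B$ are series in $\omega$. Then
\[
\Theta(v)\Theta(v')-C(v)C(v')=(\beta^2+4\omega)
\big(A\mathsf B-B\mathsf A-\mathsf A^2-\beta\mathsf A\mathsf B+\omega\mathsf B^2\big).
\]
The left side has degree at most $k'$ in $\omega$, because in type D the
coefficients of $\omega^k$ cancel. So the coefficient of $\omega^n$ in the last
factor vanishes for $n\ge k'$. In that coefficient $\tau_{2n+2}$ is multiplied by
$C(0)-\beta U(0)=\Theta(0)=1$, and the other terms involve only the $c_m$ and the
$\tau_m$ with $m\le2n+1$. Also $c_0=1+\beta U(0)$. Hence all $c_m$ and $\tau_m$, and
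$\eta=\Theta(\beta)$, are polynomials over $\ZZ[\beta]$ in the elements \eqref{gens}.
For $n\geq k$, let $\calP_n$ be the polynomial ring over $\ZZ[\beta]$ on symbols for
the elements \eqref{gens} of index at most $2n+1$.

\emph{Step 3: the map $\calP_n\to\calS$ is injective modulo $\beta$.}
Write $\Theta|_{\beta=0}=\sum\vartheta_mv^m$. Then $c_m$ reduces to $\vartheta_m$
and $\tau_m$ to $\vartheta_m/2$. The only exception is in type D, where $c_k$ and
$\tau_k$ reduce to $a_1\cdots a_k$ and $(\vartheta_k-a_1\cdots a_k)/2$.

For odd $m$, the difference $\vartheta_m-\frac2mp_m(x)$ is a polynomial in $a$ and
the lower power sums of $x$. So the odd $\vartheta_m$ are algebraically independent
over $\QQ(a)$. By \eqref{norm}, $2\vartheta_{2n}-(-1)^ne_n(a_1^2,\dots,a_k^2)$ is a
polynomial in the lower $\vartheta_m$, where $e_n$ is the elementary symmetric
polynomial. The $e_n(a_1^2,\dots,a_k^2)$ with $1\le n\le k'$, together with
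$a_1\cdots a_k$ in type D, are algebraically independent. Therefore so are
\[
\vartheta_1,\vartheta_2,\dots,\vartheta_{2k'+1},\ \vartheta_{2k'+3},
\vartheta_{2k'+5},\dots,\qquad\text{together with $a_1\cdots a_k$ in type D.}
\]
This settles types B and D.

In type C, the relation $R_m$ reduces to
$\pm\big(c_m^2+2\sum_{i=1}^m(-1)^ic_{m+i}c_{m-i}\big)$, with $c_0=1$. Over $\QQ$ it
eliminates $c_{2m}$, so the map is injective after tensoring with $\QQ$. Give $c_m$
the weight $\sqrt m$. The leading terms $\pm c_m^2$ of the relations are then
pairwise coprime, so the relations form a monic Gr\"obner basis. Hence
$\calP_n/\beta\calP_n$ is free over $\ZZ$, and the map is injective.

By Lemma \ref{lemSat}, the ring $\calP=\varinjlim\calP_n$ embeds in $\calS$, and
$\calP_\beta\cap\calS=\calP$. By Steps 1 and 2, we have
$\calP[\eta^{-1}]\subset\calB[\eta^{-1}]$, with equality after inverting $\beta$.
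Since $\calB[\eta^{-1}]\subset\calS$, the two rings are equal.
\end{proof}

At $\beta=0$, the relations in type C are those of the ring of theta polynomials
\cite{BKT1}.

\end{document}
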